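# Schubert cells as slices: a short proof of the tilting theorem for equivariant mixed Tate motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soergel, Virk and Wendt proved that the category of equivariant mixed Tate motives on a flag variety, a symmetric variety or a wonderful compactification is the bounded homotopy category of its weight zero objects. We give one short proof of all three cases. The observation behind it is that each orbit has a contracting slice which is a Schubert cell, multiplied in the third case by a toric affine space. Costalks can then be computed from stalks, one projective line at a time. This gives the Whitney–Tate property and pointwise purity together.

## 1. Introduction

Let either $k=\overline{\mathbb F}_q$ and $D=\mathbf{DA}^{\text{ét}}(-;\mathbb Q)$, or $k=\mathbb C$ and $D=\mathrm{MDer}$, the motives with coefficients in the semisimplified Hodge realization. Let $G$ be a connected reductive group over $k$. We consider three actions.

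1. $P\times Q$ acts on $G$, where $P$ and $Q$ are parabolic subgroups.
2. $P\times K$ acts on $G$, where $P$ is parabolic, $K=G^\sigma$ for an involution $\sigma$, and $\operatorname{char}k\ne2$.
3. $B\times B$ acts on the wonderful compactification of $G$, where $G$ is adjoint semisimple and $B$ is a Borel subgroup.

An equivariant motive is *mixed Tate* if all its stalks and costalks are Tate. It has weight $\le0$ if its stalks do, and weight $\ge0$ if its costalks do. Write $\mathrm{MTDer}$ for the category of equivariant mixed Tate motives.

**Theorem** ([SVW, Theorem 1.4]). *In each of the three cases, these conditions define a bounded weight structure on $\mathrm{MTDer}$, and the tilting functor*
$$\mathrm{Hot}^b(\mathrm{MTDer}_{\mathrm{wt}=0})\longrightarrow \mathrm{MTDer}$$
*is an equivalence.*

The tilting functor is a triangulated functor extending the inclusion of the heart. We show that such an extension exists and that every such extension is an equivalence.

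### Previous proofs

The proof in [SVW] adapts the method of Lusztig–Vogan [LV] and Mars–Springer [MS], and builds on [SW]. After the foundations, it has four steps.

- The Bott–Samelson motives built from cuspidal local systems generate the category. This uses the weak order on orbits [RSp], [Sp3] and the four types of orbit decomposition of $\mathbb P^1$.
- Cuspidal local systems are clean. In case 2 this rests on the analysis of orbit closures in [MS, 7.2.1]. With Verdier duality, it gives the *Whitney–Tate property*: the stalks of a motive are Tate if and only if its costalks are.
- Weight zero objects are pointwise pure. In cases 2 and 3 this uses the Bondarko–Hébert weight structure on all constructible motives and the slices of [MS] and [Sp3].
- A formal tilting argument finishes the proof.

Later work simplified the foundations [RS], [KR] and the last step [So], [ES]. For symmetric varieties the Mars–Springer strategy is still the one in use, for example in [CY]. I know of no earlier proof of case 2 that avoids the first two steps.

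### What is new

We replace the first three steps by a direct proof of one statement.

**Main Estimate.** *Let $F$ be any equivariant motive in one of the three cases.*

*(a) If all stalks of $F$ are Tate of weight $\le0$, then so are all costalks.*

*(b) If all costalks of $F$ are Tate of weight $\ge0$, then so are all stalks.*

The Whitney–Tate property and pointwise purity follow at once.

Here is the idea in case 2. Let $x$ be a point of the flag variety, $B_x$ its stabilizer, and $B_x^-$ the opposite Borel subgroup with respect to a $\sigma$-stable maximal torus. The Schubert cell
$$S=\sigma(B_x^-)\cdot x$$
is transversal to the $K$-orbits, and a cocharacter of $K$ contracts it to $x$. So the costalk of $F$ at $x$ is, up to a twist, the compactly supported cohomology of $F$ on $S$. Since $S$ is a Schubert cell, this cohomology is a *stalk* of a Hecke transform of $F$. Hecke transforms are composed of integrations over affine lines, and these preserve the condition "Tate of weight $\le0$".

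The proof uses no Bott–Samelson motives, cuspidal or clean local systems, weak order, classification of orbit types, Verdier duality, or weights on general motives. It applies to any formalism satisfying (F1)–(F6) below, so the "weight condition" of [SVW] is unnecessary. The assumption $\operatorname{char}k\neq2$, which is in force in [SVW] from Chapter II on, is needed only in case 2. No result of [SVW] is used.

Several ingredients are classical. Contraction arguments go back to [KL] and [Sp1], and induction along a reduced word is standard. Our slices are those of [KL] in case 1. In cases 2 and 3 they, and their cocharacters, are variants of those in [MS] and [Sp3]. Schubert varieties transversal to $K$-orbits appear for a different purpose in [HW]. The new point is to choose contracting slices whose cohomology is computed by Hecke transforms.

## 2. Setting

Varieties are quasi-projective, and groups are smooth and affine. We write $\mathbf 1$ for the unit object and $\langle n\rangle=(n)[2n]$. For a variety, $R\Gamma$ and $R\Gamma_c$ denote the $*$- and $!$-pushforwards to $\mathrm{pt}=\operatorname{Spec}k$.

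Equivariant motives are the objects of the stable $\infty$-category
$$D([X/H])=\lim_{[r]\in\Delta}D(H^r\times X).$$
Its homotopy category consists of the cartesian motives on the simplicial Borel construction. By étale descent it depends only on the stack $[X/H]$, and pullback to $X$ is conservative. We use the functors $f^*,f_*,f_!,f^!$ only for representable morphisms, with the following standard properties [CD], [RS, §2].

- **(F1)** Base change holds for the pairs $(g^*,f_!)$ and $(g^!,f_*)$. For proper $f$ we have $f_!=f_*$.
- **(F2)** A closed immersion $i$ with open complement $j$ gives triangles $j_!j^*\to\mathrm{id}\to i_*i^*$ and $i_*i^!\to\mathrm{id}\to j_*j^*$.
- **(F3)** If $f$ is smooth of relative dimension $d$, then $f^!=f^*\langle d\rangle$. All four functors commute with twists, and $\mathbf 1\langle1\rangle$ has categorical dimension $1$.
- **(F4)** For a vector bundle $p$, the maps $\mathrm{id}\to p_*p^*$ and $p_!p^!\to\mathrm{id}$ are invertible.
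- **(F5)** Pullback along a finite universal homeomorphism is an equivalence.
- **(F6)** $\operatorname{Hom}_{\mathrm{pt}}(\mathbf 1,\mathbf 1(n)[m])$ is a field $\Lambda$ of characteristic zero if $n=m=0$, and vanishes otherwise.

The theory $\mathrm{MDer}$ consists of modules over a motivic ring spectrum and inherits (F1)–(F5); see [CD], [Dr], [SW]. Property (F6) is the "grading condition". It follows from Quillen's computation of the $K$-theory of finite fields in the first setting, and from the semisimplicity of polarizable pure Hodge structures in the second [SW].

By (F6), the finite sums of objects $\mathbf 1\langle n\rangle[i]$ form a thick subcategory $\mathcal T\subset D(\mathrm{pt})$, the *Tate* objects. We call $n$ the *twist* and $i$ the *weight* of such a summand. The subcategories $\mathcal T_{\le0}$ and $\mathcal T_{\ge0}$, defined by weights, are closed under extensions and summands. Applying (F2)–(F4) to one factor at a time gives
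$$
\begin{aligned}
R\Gamma_c(\mathbb A^a\times\mathbb G_m^b,\mathbf 1)&=\mathbf 1\langle-a\rangle\otimes(\mathbf 1\langle-1\rangle\oplus\mathbf 1[-1])^{\otimes b}\in\mathcal T_{\le0},\\
R\Gamma(\mathbb A^a\times\mathbb G_m^b,\mathbf 1)&=(\mathbf 1\oplus\mathbf 1\langle-1\rangle[1])^{\otimes b}\in\mathcal T_{\ge0}.
\end{aligned}\tag{2.1}
$$

Let $\mathcal Y=[X/H]$, where $H$ has finitely many orbits on $X$. For $y:\mathrm{pt}\to\mathcal Y$, we call $y^*F$ a *stalk* and $y^!F$ a *costalk* of $F$. By (F3) these are the stalks and costalks of the underlying motive on $X$, up to some $\langle d\rangle$, which does not change weights. Put
$$D^{\le}=\{F: y^*F\in\mathcal T_{\le0}\text{ for all }y\},\qquad D^{\ge}=\{F:y^!F\in\mathcal T_{\ge0}\text{ for all }y\}.$$

If $O$ is an orbit with reduced stabilizer $A$, then $H/A\to O$ is a finite universal homeomorphism. By (F5) we may identify $O$ with $H/A$, and $[O/H]$ with $\mathrm{pt}/A$. On $\mathrm{pt}/A$, the stalk and the costalk differ by $\langle\dim A\rangle$.

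## 3. Two standard lemmas

Let $A$ be a group, let $\Gamma=A/A^\circ$, and let $f:\mathrm{pt}/A^\circ\to\mathrm{pt}/A$ be the natural $\Gamma$-torsor. A *local system* on $\mathrm{pt}/A$ will mean a summand of a finite sum of copies of $f_*\mathbf 1$.

**Lemma 1.** *Let $F,F'\in D(\mathrm{pt}/A)$ have Tate stalks $E,E'$.*

*(a) $F$ is an iterated extension of objects $\mathcal L\langle n\rangle[i]$, where $\mathcal L$ is a local system and $i$ is a weight of $E$.*

*(b) If $E$ and $E'$ have no weight in common, then $\operatorname{Hom}(F,F')=0$.*

*(c) There is a triangle $F_{\le0}\to F\to F_{\ge1}$ whose outer terms have stalks in $\mathcal T_{\le0}$ and $\mathcal T_{\ge0}[1]$ respectively.*

*Proof.* We first show that
$$R\operatorname{Hom}(\mathbf 1,F)\xrightarrow{\ \sim\ } R\operatorname{Hom}(\mathbf 1,E)\quad\text{if $A$ is connected and all twists of $E$ are $\le0$.}\tag{3.1}$$
The Bruhat cells of $A$ have the form $\mathbb A^a\times\mathbb G_m^b$, and exactly one is open. By (2.1), the object $M=R\Gamma_c(A,\mathbf 1)\langle\dim A\rangle$ is therefore the sum of $\mathbf 1$ and Tate objects of positive twist. By (F3),
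$$R\operatorname{Hom}_{D(A)}(\mathbf 1,E|_A)=R\operatorname{Hom}(M,E)\cong R\operatorname{Hom}(\mathbf 1,E).$$
Restriction to the identity element is a split surjection between the outer terms. They have finite-dimensional cohomology, so it is an isomorphism. The same holds for every $A^r$, and the limit over $[r]\in\Delta$ gives (3.1).

(a) We use induction on the number of summands of $E$. If $E=0$, then $F=0$. Otherwise, after twisting and shifting, we may assume that all twists of $E$ are $\le0$ and that $\mathbf 1$ is a summand of $E$. Since $f$ is finite étale, (3.1) gives
$$V:=\operatorname{Hom}(f_*\mathbf 1,F)=\operatorname{Hom}(\mathbf 1,f^*F)=\operatorname{Hom}(\mathbf 1,E)\neq0.$$
The group $\Gamma$ acts on $f_*\mathbf 1$, and the stalk is the regular representation. Evaluation defines a map from the local system $V\otimes_{\Lambda[\Gamma]}f_*\mathbf 1$ to $F$. On stalks this is the split inclusion $V\otimes\mathbf 1\to E$. Apply the induction hypothesis to the cone.

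(b) Put $h(A,n)=R\operatorname{Hom}_{\mathrm{pt}/A}(\mathbf 1,\mathbf 1\langle n\rangle)$. The object $f^*f_*\mathbf 1$ is a sum of copies of $\mathbf 1$. By (a) and adjunction, it thus suffices to show that $h(A,n)$ is concentrated in degree $0$ when $A$ is connected. By (3.1), it vanishes for $n<0$.

For a torus $A=A'\times\mathbb G_m$, let $A$ act on $\mathbb A^1$ through the last factor. Localization on $[\mathbb A^1/A]$ gives a triangle
$$h(A,n-1)\to h(A,n)\to h(A',n).$$
The claim follows by induction on the rank and on $n$, starting from (F6).

In general, choose a Borel subgroup $B\subset A$ and a maximal torus $T\subset B$. Since $B/T$ is an affine space, $h(B,n)=h(T,n)$. It remains to split $\mathbf 1\to q_*\mathbf 1$ for $q:\mathrm{pt}/B\to\mathrm{pt}/A$. We use the Becker–Gottlieb transfer. The algebra $\mathcal R=q_*\mathbf 1$ has stalk
$$R\Gamma(A/B,\mathbf 1)=\bigoplus_{w\in W}\mathbf 1\langle-\ell(w)\rangle,$$
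where $W$ is the Weyl group. So $\mathcal R$ is dualizable, as this can be checked termwise in a limit of symmetric monoidal categories. Multiplication and evaluation give a trace map $\mathcal R\to\mathcal R\otimes\mathcal R^\vee\to\mathbf 1$. Its composite with the unit is the dimension of $\mathcal R$. This equals $|W|$ on the stalk, so it is invertible.

(c) In the filtration from (a), suppose that a piece of weight $i$ is followed by a piece of weight $i'<i$. The connecting map goes from weight $i'$ to weight $i+1$, so it vanishes by (b), and the two pieces can be exchanged. Hence the pieces can be arranged by increasing weight. ∎

**Lemma 2** (contraction; cf. [Sp1]). *Let $\mathbb G_m$ act on a vector space $S$ with positive weights, and let $i$ be the inclusion of the origin. For every $\mathbb G_m$-equivariant motive $F$ on $S$,*
$$R\Gamma(S,F)\cong i^*F,\qquad i^!F\cong R\Gamma_c(S,F).$$

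*Proof.* By (F2), we must show that $R\Gamma(S,F)=0$ if $i^*F=0$, and that $R\Gamma_c(S,F)=0$ if $i^!F=0$. The action extends to $a:\mathbb A^1\times S\to S$. Let $p:\mathbb A^1\times S\to S$ be the projection, and let $u$ be the inclusion of $\mathbb G_m\times S$.

If $i^*F=0$, equivariance gives $a^*F\cong u_!u^*p^*F$. So $p_*a^*F$ is the fibre of the restriction $p_*p^*F\to F$ to $\{0\}\times S$, and vanishes by (F4). As $a$ has the section $s\mapsto(1,s)$, the object $R\Gamma(S,F)$ is a retract of $R\Gamma(\mathbb A^1\times S,a^*F)=0$.

If $i^!F=0$, then likewise $a^!F\cong u_*u^*p^!F$. So $p_!a^!F$ is the cone of $F\to p_!p^!F$, and vanishes. Now $R\Gamma_c(S,F)$ is a retract of $R\Gamma_c(\mathbb A^1\times S,a^!F)=0$. ∎

## 4. Integration over Schubert cells

Let $\mathcal Y=[X/H]$ have finitely many orbits. Call a locally closed subvariety $S\subset X$, with its map $s:S\to\mathcal Y$, *tame* if
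$$R\Gamma_c(S,s^*F)\in\mathcal T_{\le0}\ \text{ for all }F\in D^\le,\qquad R\Gamma(S,s^!F)\in\mathcal T_{\ge0}\ \text{ for all }F\in D^\ge.$$

Points are tame by definition. By (F2), a subvariety stratified by tame subvarieties is tame.

Removing a point $y$ from a tame $S$ also preserves tameness. Indeed, the compactly supported cohomology of $S\setminus\{y\}$ is an extension of $R\Gamma_c(S,s^*F)$ and $y^*F[-1]$. Its ordinary cohomology is an extension of $R\Gamma(S,s^!F)$ and $y^!F[1]$.

**Lemma 3.** *If $S$ is a union of finitely many orbits of a connected solvable subgroup $R\subset H$, then $S$ is tame.*

*Proof.* We may assume that $S=R/A$ is one orbit. Then $s$ factors as a smooth map $R/A\to\mathrm{pt}/A$ followed by $\mathrm{pt}/A\to\mathcal Y$. Apply Lemma 1(a) to the $*$-pullback, respectively the $!$-pullback, of $F$ to $\mathrm{pt}/A$. This reduces us to the coefficient $f_*\mathbf 1$, that is, to the claims
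$$R\Gamma_c(R/A^\circ,\mathbf 1)\in\mathcal T_{\le0},\qquad R\Gamma(R/A^\circ,\mathbf 1)\in\mathcal T_{\ge0}.$$
A homogeneous space of a connected solvable group is isomorphic to some $\mathbb A^a\times\mathbb G_m^b$ [Ro, Theorem 5], so (2.1) applies. ∎

Now let $H$ be connected reductive with flag variety $\mathcal B$. Write $B_b$ for the stabilizer of $b\in\mathcal B$. Let $X=\mathcal B\times Z$, where $Z$ is an $H$-variety such that $X$ has finitely many orbits.

**Lemma 4.** *If $\{b\}\times Z_0$ is tame, then so is $C\times Z_0$ for every $B_b$-orbit $C\subset\mathcal B$.*

*Proof.* For $w$ in the Weyl group, let $O_w\subset\mathcal B\times\mathcal B$ be the variety of pairs in relative position $w$. The $B_b$-orbits are the cells $C_w(b)=\{b':(b,b')\in O_w\}$. Let $p_1,p_2:[(O_w\times Z)/H]\to\mathcal Y$ be the two projections, and define the Hecke transforms
$$\Phi_w=p_{1!}p_2^*,\qquad\Psi_w=p_{1*}p_2^!.$$
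Base change gives
$$
\begin{aligned}
R\Gamma_c(C_w(b)\times Z_0,F)&=R\Gamma_c(\{b\}\times Z_0,\Phi_wF),\\
R\Gamma(C_w(b)\times Z_0,F)&=R\Gamma(\{b\}\times Z_0,\Psi_wF),
\end{aligned}\tag{4.1}
$$
with $*$-pullbacks in the first line and $!$-pullbacks in the second. So it suffices to show that $\Phi_w$ preserves $D^\le$ and $\Psi_w$ preserves $D^\ge$.

When lengths add, $O_{vw}=O_v\times_{\mathcal B}O_w$, and hence $\Phi_{vw}=\Phi_v\Phi_w$ and $\Psi_{vw}=\Psi_v\Psi_w$. We may therefore assume that $w$ is a simple reflection. By (4.1) with $Z_0$ a point, we must show that $C_w(b)\times\{z\}$ is tame for every $(b,z)\in X$.

Here $C_w(b)=\ell\setminus\{b\}$, where $\ell\cong\mathbb P^1$ is the fibre through $b$ of the projection to the partial flag variety attached to $w$. Let $J$ be the stabilizer of the pair $(\ell,z)$. Any element of $H$ that takes one point of $\ell\times\{z\}$ to another lies in $J$. Hence $J$ has finitely many orbits on $\ell$, and so $J^\circ$ acts nontrivially.

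Since $J^\circ$ is the union of its Borel subgroups, one of them, say $R$, acts nontrivially. Then $R$ has a dense orbit on the curve $\ell$, and so has finitely many orbits. By Lemma 3, $\ell\times\{z\}$ is tame. It stays tame when we remove $(b,z)$. ∎

## 5. The slices

In the three cases we choose $H$ and $Z$ as follows.

1. $H=G$ and $Z=G/B_1$, where $B_1\subset Q$ is a Borel subgroup.
2. $H=G$ and $Z=G/K$.
3. $H=G\times G$ and $Z$ is the wonderful compactification.

Then $X=\mathcal B\times Z$ is smooth and has finitely many $H$-orbits, by the Bruhat decomposition, [Sp2] and [Sp3] respectively. Put $\mathcal Y=[X/H]$.

**Proposition 5.** *Every orbit contains a point $y$ for which there are a tame subvariety $S\ni y$ and a cocharacter $\mu$ of $H$ such that:*

*(i) $S$ is $\mu$-stable and is equivariantly isomorphic to a vector space with positive weights and origin $y$;*

*(ii) $S\to\mathcal Y$ is smooth.*

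*Proof.* In each orbit we will find a point $y=(x,z)$, a Borel subgroup $B'\subset H$, a maximal torus of $B'\cap B_x$ with a cocharacter $\mu$, and a subvariety $Z_0\subset Z$, with the following properties.

- **(A)** $Z_0$ is a union of finitely many orbits of a torus in $B'$. It is a vector space with origin $z$, on which $\mu$ acts with positive weights.
- **(B)** $\mu$ is positive on those roots of $B'$ that are not roots of $B_x$.
- **(C)** $\mathfrak h\cdot z+T_zZ_0=T_zZ$ and $\mathfrak h_z+\mathfrak b'+\mathfrak b_x=\mathfrak h$.

Here Gothic letters denote Lie algebras, and $\mathfrak h_z$ is the kernel of $\mathfrak h\to T_zZ$.

Given such data, put $S=B'x\times Z_0$. It is tame by (A) and Lemmas 3 and 4, with $b$ the point fixed by $B'$. The cell $B'x$ is equivariantly isomorphic to the product of the root groups in (B), so (i) holds.

By (C), the action map $H\times S\to X$ has surjective differential at $(1,y)$. Indeed, the first equality says that the image surjects onto $T_zZ$, and the second says that it contains $T_x\mathcal B\oplus0$. The smooth locus of this map has the form $H\times S'$, where $S'\subset S$ is open, is $\mu$-stable and contains $y$. By (i), $S'=S$. This proves (ii). It remains to find the data.

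**Case 1.** Let $z$ be the base point, $Z_0=\{z\}$, and $x$ arbitrary. Choose a maximal torus $T\subset B_1\cap B_x$. Let $B'$ be opposite to $B_1$ with respect to $T$, and let $\mu$ be positive on the roots of $B'$. Then $\mu$ fixes $z$ and $\mathfrak b_1+\mathfrak b'=\mathfrak g$, so (A)–(C) hold.

**Case 2.** Again let $z$ be the base point, $Z_0=\{z\}$, and $x$ arbitrary. The group $B_x$ contains a $\sigma$-stable maximal torus $T$ [Sp2].

(Here is the standard argument. Write $B_x\cap\sigma B_x=T_0\ltimes N$, with $T_0$ a maximal torus of $G$ and $N$ unipotent. Then $\sigma T_0=nT_0n^{-1}$ for a unique $n\in N$, and uniqueness gives $\sigma(n)=n^{-1}$. As $\operatorname{char}k\ne2$, the element $n$ has a unique square root $m\in N$, and $\sigma(m)=m^{-1}$. Take $T=mT_0m^{-1}$.)

Let $B_x^-$ be opposite to $B_x$ with respect to $T$, and let $\lambda$ be a cocharacter of $T$ that is positive on the roots of $B_x^-$. Put
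$$B'=\sigma(B_x^-),\qquad \mu=\lambda+\sigma\lambda.$$
The cocharacter $\mu$ takes values in $K$, so it fixes $z$. This gives (A).

A root of $B'$ that is not a root of $B_x$ is a root of both $B_x^-$ and $\sigma(B_x^-)$. Both $\lambda$ and $\sigma\lambda$ are positive on it, which gives (B).

For $\xi\in\mathfrak b_x^-$ we have $\xi=(\xi+\sigma\xi)-\sigma\xi\in\mathfrak k+\mathfrak b'$. Hence
$$\mathfrak k+\mathfrak b'+\mathfrak b_x\supset\mathfrak b_x^-+\mathfrak b_x=\mathfrak g,$$
which gives (C).

**Case 3.** Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ of $G$, with simple roots $\Pi$. The group $H$ acts on $G\subset Z$ by $(g,h)\cdot\gamma=g\gamma h^{-1}$. We use the basic local structure of $Z$, due to De Concini–Procesi and Strickland [BK, §6.1]:

> Embed $T$ in $\mathbb A^\Pi$ by $t\mapsto(\alpha(t)^{-1})_{\alpha\in\Pi}$. The inclusion $T\subset Z$ extends to an embedding $\mathbb A^\Pi\subset Z$, and the action map $U^-\times U\times\mathbb A^\Pi\to Z$ is an open immersion. Every $H$-orbit in $Z$ contains a point $z_I\in\mathbb A^\Pi$, for some $I\subset\Pi$, whose coordinates are $1$ on $I$ and $0$ elsewhere.

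Take $z=z_I$ and
$$Z_0=\{a\in\mathbb A^\Pi:a_\alpha=1\text{ for }\alpha\in I\}.$$
Let $\nu$ be the cocharacter of $T$ with value $0$ on $I$ and $-1$ on $\Pi\setminus I$. Then $z=\lim_{t\to0}\nu(t)$. Let $L$ be the centralizer of $\nu$ in $G$. Let $V$ and $V^-$ be the unipotent radicals of the parabolic subgroups $LU$ and $LU^-$. Thus $\nu$ is negative on the roots of $V$ and positive on those of $V^-$.

The diagonal copy of $L$ fixes $z$. So does $V\times V^-$, as one sees by letting $t\to0$ in
$$v\,\nu(t)=\nu(t)\cdot\big(\nu(t)^{-1}v\,\nu(t)\big),\qquad \nu(t)\,v'=\big(\nu(t)v'\nu(t)^{-1}\big)\cdot\nu(t)\qquad(v\in V,\ v'\in V^-).$$

We use these subgroups to move $x=(x_1,x_2)$. By the Bruhat decomposition, after acting by $V\times V^-$ we may assume that each $x_i$ is an $L$-translate of a $T$-fixed point. The groups $B_{x_i}\cap L$ are then two Borel subgroups of $L$, so they share a maximal torus. Acting by the diagonal $L$, we may assume that this torus is $T$ and that $B_{x_1}\cap L=B^-\cap L$.

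Let $\lambda$ be a cocharacter of $T$ that is positive on the roots of $B$. For a large integer $N$, put
$$B'=B^-\times B,\qquad\mu=(\lambda+N\nu,\ \lambda).$$

The torus $\big(\bigcap_{\alpha\in I}\ker\alpha\big)\times1$ has finitely many orbits on $Z_0$, and $\mu$ acts on each free coordinate with weight $N$. This gives (A).

The roots in (B) are roots of $V^-$ in the first factor and roots of $U$ in the second. So (B) holds for large $N$.

The first equality in (C) follows from the open immersion above, since $T$ scales the coordinates indexed by $I$ independently. For the second, note that $\mathfrak h_z+\mathfrak b'$ contains the Lie algebras of $V$ and $V^-$ in both factors. It also contains
$$\operatorname{diag}(\mathfrak l)+\big((\mathfrak b^-\cap\mathfrak l)\oplus(\mathfrak b\cap\mathfrak l)\big)=\mathfrak l\oplus\mathfrak l.$$
So it is all of $\mathfrak h$. ∎

**Proof of the Main Estimate.** The stack $\mathcal Y$ is the quotient of $Z$ by a Borel subgroup of $H$. In cases 1 and 2, choosing this subgroup inside $P$ gives a smooth representable surjection from $\mathcal Y$ to $[G/(P\times Q)]$, respectively $[G/(P\times K)]$. In case 3, $\mathcal Y$ is already the stack in the Theorem. Smooth pullback preserves stalks, and preserves costalks up to some $\langle d\rangle$. So we may assume that $F\in D(\mathcal Y)$.

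Take $y$ and $s:S\to\mathcal Y$ from Proposition 5, and let $e$ be the relative dimension of $s$. The motives $s^*F$ and $s^!F=s^*F\langle e\rangle$ are $\mathbb G_m$-equivariant through $\mu$. Lemma 2 gives
$$y^!F\cong R\Gamma_c(S,s^*F)\langle e\rangle,\qquad y^*F\cong R\Gamma(S,s^!F)\langle-e\rangle.$$
Since $S$ is tame, the first object lies in $\mathcal T_{\le0}$ if $F\in D^\le$, and the second lies in $\mathcal T_{\ge0}$ if $F\in D^\ge$. Every point of $\mathcal Y$ is isomorphic to such a $y$. ∎

## 6. Proof of the Theorem

We now work on the quotient stack of one of the three actions. By the Main Estimate, $D^\le$ and $D^\ge$ are contained in $\mathrm{MTDer}$. After shifting, this is the Whitney–Tate property. The Main Estimate also shows that an object of
$$\mathcal H=D^\le\cap D^\ge$$
has all its stalks and costalks of weight exactly $0$. The rest is formal.

**Vanishing.** Let $M,N\in\mathrm{MTDer}$. By (F2), $M$ is an iterated extension of the objects $j_!j^*M$, where $j$ runs over the inclusions of the orbits. Moreover,
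$$\operatorname{Hom}(j_!j^*M,N)=\operatorname{Hom}(j^*M,j^!N).$$
By Lemma 1(b), $\operatorname{Hom}(M,N)=0$ whenever the stalks of $M$ and the costalks of $N$ have no weight in common. In particular $\operatorname{Hom}(D^\le,D^\ge[1])=0$, and
$$\operatorname{Hom}(M,N[i])=0\qquad\text{for }M,N\in\mathcal H,\ i\ne0.\tag{6.1}$$

**Weight decompositions.** Number the orbit inclusions $j_1,\dots,j_r$ by nonincreasing dimension of the orbit. Given $F_0=F\in\mathrm{MTDer}$, use Lemma 1(c) to define successively
$$E_t=(j_t^!F_{t-1})_{\le0},\qquad F_t=\operatorname{cone}(j_{t!}E_t\to F_{t-1}).$$
We have $j_{t!}E_t\in D^\le\subset\mathrm{MTDer}$. So $F_t\in\mathrm{MTDer}$, and the construction can continue.

Step $t$ makes the costalk on the $t$-th orbit of weight $\ge1$. It does not change the costalks on earlier orbits, because these do not meet the closure of the $t$-th. Hence $F_r\in D^\ge[1]$. The fibre of $F\to F_r$ is an iterated extension of the objects $j_{t!}E_t$, so it lies in $D^\le$.

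Both classes are closed under summands, and $D^\le[-1]\subset D^\le$ and $D^\ge[1]\subset D^\ge$. Thus $(D^\le,D^\ge)$ is a weight structure in the sense of [Bo], with heart $\mathcal H$. It is bounded because there are finitely many orbits.

**Generation.** Suppose $F$ has weights in $[0,n]$, with $n>0$. In a weight decomposition $F'\to F\to F''$, closure under extensions shows that $F'\in\mathcal H$ and that $F''$ has weights in $[1,n]$. By shifting and induction, $\mathcal H$ generates $\mathrm{MTDer}$ as a triangulated category.

**Tilting.** Let $\tau:\mathrm{Hot}^b(\mathcal H)\to\mathrm{MTDer}$ be any triangulated functor extending the inclusion of $\mathcal H$. By (6.1), it is bijective on $\operatorname{Hom}(M,N[i])$ for all $M,N\in\mathcal H$ and all $i$. By the five lemma it is fully faithful. Its essential image is then a triangulated subcategory containing $\mathcal H$, so $\tau$ is an equivalence.

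Finally, such a $\tau$ exists. For stable $\infty$-categories with bounded weight structures, every additive functor between the $\infty$-categorical hearts extends to an exact functor [So, Proposition 3.3]. By (6.1) for $i<0$, the $\infty$-categorical heart of $\mathrm{MTDer}$ is the ordinary category $\mathcal H$. As $\mathcal H$ is idempotent complete, it is also the heart of the $\infty$-category of bounded complexes in $\mathcal H$. Extending the identity gives $\tau$. ∎

**Comparison of definitions.** In [SVW], the Tate and weight conditions are imposed on $j^*F$ and $j^!F$ for each orbit, viewed as motives on $\mathrm{pt}/A$. There "Tate" means that the stalk is Tate, and the heart consists of the summands of sums of the objects $f_*\mathbf 1\langle n\rangle$. By Lemma 1, these conditions agree with ours. Also, [SVW] works with bounded below motives, under the standing assumption that Tate motives are bounded below. This gives the same category, since by (F2) and Lemma 1(a) ours is generated by the objects $j_!\mathcal L\langle n\rangle$.
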